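# A maximum-principle proof of the zero-diffusion limit of the Lifschitz–Slyozov–Wagner equation and its coarsening rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon proved that solutions of a diffusive Lifschitz–Slyozov–Wagner (LSW) system converge to the classical LSW solution as the diffusion vanishes, and that the coarsening rates converge pointwise in time. We give a short proof of both statements under the same hypotheses. It rests on two explicit barriers and one rescaling.

## 1. The theorem

For $0<\varepsilon\le1$ and a continuous function $\theta(t)\ge0$, put
$$a(x)=\varepsilon(1+x/\varepsilon)^{1/3},\qquad b(x,t)=\theta(t)x^{1/3}-1,\qquad Pq=q_t-(aq)_{xx}+(bq)_x .$$
Consider the linear problem
$$Pq=0\quad(x,t>0),\qquad q(0,t)=0,\qquad q(\cdot,0)=f\in L^1(0,\infty).\tag{1}$$
A solution is a function $q\in C([0,\infty);L^1)$ that is $C^{2,1}$ for $x,t>0$ and continuous up to $x=0$ for $t>0$.

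A *characteristic* is a nonnegative solution of $\dot X(s)=b(X(s),s)$. We write $F_\theta(x,t)=X(0)$, where $X$ is the characteristic with $X(t)=x$ (see §2).

For a density $c$ with *tail* $u(x,t)=\int_x^\infty c(y,t)\,dy$, set
$$N(t)=\int_0^\infty c\,dx=u(0,t),\qquad R(t)=\int_0^\infty x^{1/3}c\,dx=\frac13\int_0^\infty x^{-2/3}u\,dx .$$

Fix $c_0\ge0$ with $\int(1+x)c_0<\infty$ and $\int xc_0=1$, and let $u_0$ be its tail.

* A solution of the **diffusive LSW system** is a continuous $\theta_\varepsilon>0$ together with the solution $c_\varepsilon$ of (1) with coefficient $\theta_\varepsilon$ and datum $c_0$. Its tail and moments are written $u_\varepsilon,N_\varepsilon,R_\varepsilon$.
* A solution of the **classical LSW system** is a continuous $\theta>0$ together with the tail $u(x,t)=u_0(F_\theta(x,t))$.

In both systems the volume $\int xc\,dx=\int u\,dx$ must remain equal to $1$. Its time derivative is $\theta R-N$, so the constraint is equivalent to $\theta=N/R$, respectively $\theta_\varepsilon=N_\varepsilon/R_\varepsilon$. In the notation of [1], $L=\theta^{-3}$, and $\Lambda=1/N$ is the mean cluster volume.

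**Theorem** (Conlon [1, Theorems 4.1 and 5.1]). *Take solutions of the two systems with the same datum $c_0$, and let $T>0$.*

**(i)** *As $\varepsilon\to0$, $u_\varepsilon\to u$ uniformly on $[0,\infty)\times[0,T]$, and $L_\varepsilon\to L$ uniformly on $[0,T]$.*

**(ii)** *Each $N_\varepsilon$ is $C^1$ on $(0,\infty)$. If $c_0$ is continuous at the point $x_0=F_\theta(0,T)$, then $N$ is differentiable at $T$, and*
$$N_\varepsilon'(T)\to N'(T),\qquad \Lambda_\varepsilon'(T)\to\Lambda'(T).$$

### Previous work

The only proof I know is the original one [1, §§4–5]. It obtains (i) from exit-time estimates for a diffusion and a long equicontinuity argument for $L_\varepsilon$. For (ii) it uses perturbation series for Green's functions, an expansion of a hitting-time density over dyadic random walks, a coupling of two diffusions, and exponential martingale bounds.

Conlon, Dabkowski and Wu [2] proved the analogue for the Carr–Penrose model, whose drift is linear, by a semiclassical analysis of Green's functions. Conlon and Dabkowski [3] identify the boundary layer at $x=0$ as the main difficulty in such results.

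### What is new

The contribution is the proof, which has three ingredients.

1. A quartic barrier shows that tails follow characteristics, with error $O(\varepsilon^{4/3})$ when the initial tail is locally constant. It gives (i) without separate a priori or equicontinuity estimates for $L_\varepsilon$.
2. Passing from a tail to its boundary flux costs a factor $\varepsilon^{-1}$. Since $4/3>1$, the same barrier shows that only the data near $x_0$ affect the limiting flux.
3. A second barrier, built from the stationary boundary-layer profile, computes the flux for one smooth datum. Linearity and positivity then give (ii).

The outline of compactness and uniqueness for (i), and of localization and computation of a constant for (ii), is Conlon's. No lemma of [1] is used. The passage to tails is the analytic form of Siegmund duality [9]. Combining barriers with layer profiles is a classical method in singular perturbation theory [4].

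### Background facts

Besides two textbook interior estimates stated in §4, we use two facts on which [1] also relies. Neither involves the limit $\varepsilon\to0$. Both are proved in the appendix.

**(B1)** Problem (1) has a unique solution, and $q\ge0$ if $f\ge0$. If $f\in C_c^\infty(0,\infty)$ and $0\le f\le1$, then $q\le1$ and $q$ is continuous up to $t=0$.

**(B2)** The classical LSW system has at most one solution on any interval $[0,T]$ (Laurençot [7], Niethammer and Pego [8]).

The zeroth-order coefficient of $P$ is $b_x-a''>0$. Hence the weak maximum principle holds for $P$ on bounded rectangles.

## 2. Tails follow characteristics

For $x,t\ge0$, Peano's theorem gives a characteristic on $[0,t]$ with $X(t)=x$. Since $\dot X\ge-1$, with equality at any zero of $X$,
$$0<X(s)\le x+t-s\qquad(0\le s<t).\tag{2}$$
Let $X,\tilde X$ be characteristics for $\theta,\tilde\theta$. Because $x^{1/3}$ is increasing, $\frac{d}{ds}|X-\tilde X|\ge-|\theta-\tilde\theta|X^{1/3}$ almost everywhere. Thus
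$$|X(s)-\tilde X(s)|\le|X(t)-\tilde X(t)|+\int_s^t|\theta-\tilde\theta|X^{1/3}\,ds'.\tag{3}$$
So $F_\theta$ is well defined and depends continuously on $\theta$. By (2) and (3), it is also locally Lipschitz in $(x,t)$, uniformly over all $\theta$ with a given upper bound.

Let $q$ solve (1). Its tail $v(x,t)=\int_x^\infty q\,dy$ is continuous, is bounded on finite time intervals, and solves the Neumann problem
$$\widehat Pv:=v_t-(av_x)_x+bv_x=0,\qquad v_x(0,t)=0.\tag{4}$$
To see this, integrate $Pq=0$ over $(x,\infty)$ against a cutoff at scale $n$. The terms containing derivatives of the cutoff are $O(n^{-2/3})$.

**Lemma 1.** *Let $X:[0,t_1]\to[0,M]$ be a characteristic, let $\delta>0$, and put $K=15(M+2)$. For $x\ge0$ and $0\le t\le t_1$,*
$$|v(x,t)-v(X(0),0)|\le\int_{|y-X(0)|<\delta}|f|\,dy+\delta^{-4}\|f\|_1\,e^{Kt}\big((x-X(t))^2+\varepsilon^{2/3}\big)^2 .$$

*Proof.* Put $r=x-X(t)$, $\sigma=r^2+\varepsilon^{2/3}$ and $\psi=\sigma^2$. Since $b$ is nondecreasing in $x$,
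$$\psi_t+b\psi_x=4\sigma r\,\big(b(x,t)-b(X(t),t)\big)\ge0 .$$
We have $ra'\le xa'\le a/3$ and $a\le\varepsilon^{2/3}(M+2+r^2)\le(M+2)\sigma$. Therefore
$$(a\psi_x)_x\le(12a+4ra')\sigma\le14(M+2)\psi .$$
It follows that $\widehat P(e^{Kt}\psi)>0$.

Let $\omega$ be the integral in the statement, take any $A>\delta^{-4}\|f\|_1$, and put
$$z=\pm\big(v-v(X(0),0)\big)-\omega-Ae^{Kt}\psi .$$
Then $z\le0$ at $t=0$, and $z\to-\infty$ as $x\to\infty$, uniformly in $t$. Suppose $z$ has a positive maximum on $[0,\infty)\times[0,t']$ for some $t'<t_1$. It cannot occur at $x>0$, because $\widehat Pz<0$. It cannot occur at $x=0$, because there $r<0$ by (2), so that $z_x>0$. Hence $z\le0$. Let $t'\uparrow t_1$ and $A\downarrow\delta^{-4}\|f\|_1$. ∎

Apply the lemma to the characteristic ending at $(x,t)$. Let $\varepsilon\to0$ and then $\delta\to0$, using the uniform continuity of $u_0$. This gives
$$u_\varepsilon-u_0\circ F_{\theta_\varepsilon}\to0\quad\text{locally uniformly on }[0,\infty)^2.\tag{5}$$
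No bound on $\theta_\varepsilon$ is needed here.

## 3. Proof of (i)

The volume constraint gives $0\le u,u_\varepsilon\le1/x$. If two tails obey this bound and differ by at most $d$, their moments satisfy
$$|N-\tilde N|\le d,\qquad|R-\tilde R|\le\frac13\int_0^\infty x^{-2/3}\min(d,1/x)\,dx=\frac32d^{2/3}.\tag{6}$$
The functions $N$ and $R$ are continuous and positive on $[0,T]$. So it suffices to show that the continuous functions
$$d_\varepsilon(t)=\sup_x|u_\varepsilon(x,t)-u(x,t)|$$
tend to $0$ uniformly on $[0,T]$.

Suppose not. Then for every sufficiently small $\gamma>0$ there is a sequence $\varepsilon\to0$ along which $d_\varepsilon$ first reaches $\gamma$ at a time $T_\varepsilon\le T$, with $T_\varepsilon\to T_*$. By (6), we can fix $\gamma$ so small that on $[0,T_\varepsilon]$ the $R_\varepsilon$ have a common positive lower bound and the $\theta_\varepsilon$ have a common upper bound.

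Freeze $u_\varepsilon$, $\theta_\varepsilon$ and $F_{\theta_\varepsilon}$ at time $T_\varepsilon$, by replacing $t$ with $\min(t,T_\varepsilon)$. The frozen maps $F_{\theta_\varepsilon}$ are locally equi-Lipschitz, so a subsequence converges locally uniformly to some $F_*$. By (5) and the bound $1/x$, the frozen tails converge uniformly to $u_*=u_0\circ F_*$. By (6), the frozen $\theta_\varepsilon$ converge uniformly to $\theta_*=N_*/R_*$. By (3), $F_*=F_{\theta_*}$ for $t\le T_*$.

Thus $(\theta_*,u_*)$ solves the classical system on $[0,T_*]$, and $u_*=u$ there by (B2). This gives $\gamma=d_\varepsilon(T_\varepsilon)\to0$, a contradiction. ∎

## 4. The boundary flux and the layer profile

We recall two interior estimates for the heat operator. Write $D_\rho=[-\rho,\rho]\times[-\rho,0]$ and
$$\|g\|_*=\sup_{-1/2\le s\le0}\|g(\cdot,s)\|_{C^{1/3}[-1/2,1/2]} .$$
Let $U$, $U_\xi$ and $h$ be continuous on $D_1$, with $U_s-U_{\xi\xi}=h$ in the sense of distributions.

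**(H1)** If $|h|\le K|U_\xi|$, then $\|U_\xi\|_*\le C(K)\sup_{D_1}|U|$.

**(H2)** If $\|h\|_*<\infty$, then $U_s$ and $U_{\xi\xi}$ are continuous on $D_{1/4}$ and bounded there by $C(\sup_{D_1}|U|+\|h\|_*)$.

The first is the interior $W^{2,1}_p$ estimate with $p=5$, followed by Sobolev embedding [6, Ch. IV §10 and Ch. II §3]. The second is the classical differentiation of heat potentials [5, Ch. 1 §3]. It requires no Hölder continuity in time.

**Lemma 2.** *Let $q$ solve (1), with tail $v$. For $t>0$, the derivatives $v_t$ and $v_{xx}$ are continuous up to $x=0$, and $-v_t(0,t)=\varepsilon q_x(0,t)$. If $\varepsilon<T$ and $\theta\le\Theta$ on $[0,T]$, then*
$$|v_t(0,T)|\le\frac{C(\Theta)}{\varepsilon}\operatorname*{osc}_{[0,2\varepsilon]\times[T-\varepsilon,T]}v .$$

*Proof.* Put $U(\xi,s)=v(x,t)-v(0,T)$, where
$$t=T+\varepsilon s,\qquad\xi=\int_0^x(\varepsilon a)^{-1/2}\,dy=\tfrac65\big[(1+x/\varepsilon)^{5/6}-1\big].$$
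The range $0\le\xi\le1$ lies within $0\le x\le2\varepsilon$. Equation (4) becomes
$$U_s-U_{\xi\xi}=BU_\xi,\qquad U_\xi(0,s)=0,\qquad B=(\varepsilon/a)^{1/2}(a'/2-b).$$
Here $B$ is continuous and $\|B(\cdot,s)\|_{C^{1/3}[0,1]}\le C(\Theta)$.

Extend $U$ and $h=BU_\xi$ evenly in $\xi$. By the Neumann condition, $U_s-U_{\xi\xi}=h$ on $D_1$. Estimate (H1) gives $\|h\|_*\le C(\Theta)\sup|U|$. Then (H2) gives the continuity and the bound, since $U_s=\varepsilon v_t$. The same argument on a smaller box gives continuity at every $t>0$. The identity for $v_t(0,t)$ is (4) at $x=0$. ∎

The layer profile is the function $\phi$ defined by
$$(a\phi)'+\phi=1,\qquad\phi(0)=0.$$
In particular $\phi'(0)=1/\varepsilon$.

**Lemma 3.** *For $x>0$ we have $0<\phi<1$. With $m=1/\phi-1$,*
$$m\le a/x\le1+m,\qquad0<x\phi'\le\phi,\qquad\phi'\le\varepsilon^{1/3}(\varepsilon+x)^{-4/3}.$$
*In particular, $\phi\to1$ and $\phi'\to0$ locally uniformly on $(0,\infty)$ as $\varepsilon\to0$.*

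*Proof.* We have $a\phi=\int_0^x\exp(-\int_y^x1/a)\,dy\in(0,x]$. So $\phi>0$ and $a/x\le1+m$.

The derivative $p=\phi'$ satisfies
$$ap'+(1+2a')p=-a''\phi\ge0,\qquad p(0)=1/\varepsilon,$$
so $p>0$. Hence $1-\phi=(a\phi)'>0$, and $a\phi$ is concave. Concavity gives $x(a\phi)'\le a\phi$, which implies both $m\le a/x$ and $x\phi'\le\phi$.

Finally, $\bar p=\varepsilon^{1/3}(\varepsilon+x)^{-4/3}$ has $\bar p(0)=1/\varepsilon$ and
$$a\bar p'+(1+2a')\bar p=(1-2a')\bar p\ge\bar p/3\ge-a''.$$
Therefore $p\le\bar p$. ∎

## 5. Proof of (ii)

By (i), $\theta_\varepsilon\to\theta$ uniformly on $[0,T]$. Let $\Theta$ bound these functions there for all small $\varepsilon$. From now on, $P$ and $b$ are formed with $\theta_\varepsilon$.

Let $X$ be the characteristic of the limit $\theta$ with $X(T)=0$. Then $X(0)=x_0>0$, and $X(s)\sim T-s$ as $s\uparrow T$. So the integral in
$$\kappa=\exp\Big(-\frac13\int_0^T\theta X^{-2/3}\,ds\Big)$$
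converges. For $f\in L^1$, let $q$ solve (1), with tail $v$, and define the flux
$$j_\varepsilon(f)=-v_t(0,T)=\varepsilon q_x(0,T)=\lim_{x\downarrow0}\frac{q(x,T)}{\phi(x)} .$$
By (B1) and Lemma 2, $j_\varepsilon$ is a positive linear functional.

**Proposition.** *If $f\in L^1$ is continuous at $x_0$, then $j_\varepsilon(f)\to\kappa f(x_0)$.*

### Step 1. Data vanishing near $x_0$

Let $X_\varepsilon$ be the characteristic of $\theta_\varepsilon$ with $X_\varepsilon(T)=0$. By (3), $X_\varepsilon(0)\to x_0$. Apply Lemma 1 along $X_\varepsilon$. For a suitable fixed $\delta$ and all small $\varepsilon$, its integral term vanishes.

On $[0,2\varepsilon]\times[T-\varepsilon,T]$ we have $|x-X_\varepsilon(t)|\le2\varepsilon$ by (2). So the oscillation of $v$ there is $O(\varepsilon^{4/3})$. Lemma 2 gives $j_\varepsilon(f)=O(\varepsilon^{1/3})$.

### Step 2. One smooth datum

Fix $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. Let $q$ be the solution with datum $\zeta$. We show that $j_\varepsilon(\zeta)\to\kappa$.

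The equation for $\phi$ gives the identity $P(\phi g)=\phi\,(Q+V)g$, where
$$Qg=g_t-ag_{xx}+(b-2m)g_x,\qquad V=\theta_\varepsilon x^{-2/3}\Big(\frac13+\frac{x\phi'}{\phi}\Big).$$
By Lemma 3, $0\le V\le\frac43\Theta x^{-2/3}$.

Fix $\delta>0$ with $\Theta(2\delta)^{1/3}\le1/6$. We work on $\Omega=(0,T+1)\times(0,T]$. Below, $o(1)$ means uniformly on $\Omega$ as $\varepsilon\to0$ with $\delta$ fixed. For example, $a=o(1)$.

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Define
$$r=x-X(t),\qquad W(x,t)=\tfrac13\theta(t)\max(x,\delta)^{-2/3},$$
$$k(t)=\exp\Big(-\int_0^tW(X(s),s)\,ds\Big),\qquad H(x)=8\Theta\int_x^\infty y^{-2/3}\chi(y)\,dy .$$
Since $W$ is Lipschitz in $x$, we can choose $A\ge2$, independent of $\varepsilon$, such that
$$|W(x,t)-W(X(t),t)|\le\delta+Ar^2,\qquad|\zeta(x)-1|\le A(x-x_0)^2 .$$
We claim that for small $\varepsilon$,
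$$|q-\phi k|\le\phi E\quad\text{on }\Omega,\qquad\text{where }E=H+e^t(2\delta+Ar^2).\tag{7}$$

First, $r(x^{1/3}-X^{1/3})\ge0$ and $rm\le xm\le a$. Hence
$$Q(r^2)=2r(\theta_\varepsilon x^{1/3}-\theta X^{1/3})-2a-4rm\ge2r(\theta_\varepsilon-\theta)x^{1/3}-6a\ge-o(1).\tag{8}$$
Second, $a/x\le1+m$ and the choice of $\delta$ give
$$QH=8\Theta x^{-2/3}\Big[\chi\Big(1+2m-\frac{2a}{3x}-\theta_\varepsilon x^{1/3}\Big)+a\chi'\Big]\ge\tfrac43\Theta x^{-2/3}\chi-o(1).$$
For $x\le\delta$, both $V$ and $W$ lie in $[0,\frac43\Theta x^{-2/3}]$. For $x\ge\delta$, Lemma 3 gives $V-W=o(1)$. So on all of $\Omega$,
$$|V-W|\le QH+o(1).\tag{9}$$
From (9) and (8) respectively,
$$|(Q+V)k|=k\,|V(x,t)-W(X(t),t)|\le QH+\delta+Ar^2+o(1),$$
$$(Q+V)E\ge QE\ge QH+2\delta+Ar^2-o(1).$$
Thus $P\big(\pm(q-\phi k)-\phi E\big)\le0$ in $\Omega$ for small $\varepsilon$.

For small $\varepsilon$, inequality (7) also holds on the parabolic boundary:

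* At $x=0$, both sides vanish.
* At $x=T+1$ we have $r\ge1$, so $\phi E\ge2\phi\ge1\ge|q-\phi k|$.
* At $t=0$ we have $|\zeta/\phi-1|\le|\zeta-1|+\zeta m\le Ar^2+o(1)\le E$.

The maximum principle proves (7). Divide it by $\phi$, set $t=T$, and let $x\downarrow0$:
$$|j_\varepsilon(\zeta)-k(T)|\le E(0,T)\le24\Theta(2\delta)^{1/3}+2\delta e^T .$$
By monotone convergence, $k(T)\to\kappa$ as $\delta\to0$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $j_\varepsilon(\zeta)\to\kappa$.

### Step 3. General data

For $\eta>0$, put $g=\big(|f-f(x_0)\zeta|-\eta\zeta\big)_+$. This function is integrable, and it vanishes near $x_0$ because $f$ is continuous there. By positivity and Steps 1 and 2,
$$|j_\varepsilon(f)-f(x_0)j_\varepsilon(\zeta)|\le\eta\,j_\varepsilon(\zeta)+j_\varepsilon(g)\longrightarrow\eta\kappa .$$
Since $\eta$ is arbitrary, the Proposition follows. ∎

### Conclusion

By Lemma 2, $N_\varepsilon$ is $C^1$ on $(0,\infty)$. By the Proposition,
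$$N_\varepsilon'(T)=-j_\varepsilon(c_0)\to-\kappa c_0(x_0).$$

It remains to differentiate $N(t)=u_0(F_\theta(0,t))$ at $T$. Let $\tilde X$ be the characteristic of $\theta$ with $\tilde X(T+h)=0$, and put $\tau=\min(T,T+h)$. Subtracting the equations for $\tilde X$ and $X$ gives
$$\tilde X(0)-X(0)=\big(\tilde X(\tau)-X(\tau)\big)\exp\Big(-\int_0^\tau\frac{\theta\,ds}{X^{2/3}+(X\tilde X)^{1/3}+\tilde X^{2/3}}\Big).$$
The first factor is $h+O(|h|^{4/3})$ by (2). The integrand is dominated by $\theta X^{-2/3}$, and by (3) it tends to $\frac13\theta X^{-2/3}$ as $h\to0$.

Hence $\partial_tF_\theta(0,T)=\kappa$, and so $N'(T)=-\kappa c_0(x_0)$. The statement about $\Lambda$ follows from $\Lambda'=-N'/N^2$ and (i). This proves the Theorem. ∎

## Appendix. The two background facts

These facts are known. We verify them for the solution classes used above.

**Proof of (B1).** Lemmas 1–3 do not use (B1). Uniqueness is Lemma 1 with $f=0$.

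Let $f\in C_c^\infty(0,\infty)$ with $0\le f\le1$. For large $n$, solve the Dirichlet problem on $(1/n,n)$, where $P$ is uniformly parabolic with coefficients smooth in $x$ and continuous in $t$ [6, Ch. IV §9]. On any $[0,T]$, the maximum principle gives
$$0\le q_n\le q_{n+1}\le\min\big(1,\ C\phi,\ Ce^{Ct}(1+x)^{-2}\big),\qquad|q_n-f|\le t\sup|Pf|,$$
with $C$ independent of $n$. Also $\int q_n\le\int f$, because the flux at both ends is outward. By interior estimates, $\lim q_n$ solves (1) and has the stated properties.

The map $f\mapsto q(\cdot,t)$ is therefore a positive $L^1$ contraction, and it extends to all of $L^1$. Along an approximating sequence the tails converge uniformly. The estimates in the proof of Lemma 2, and their interior versions, show that the limit is again a solution. ∎

**Proof of (B2).** We use a weighted $L^1$ estimate in the spirit of [7]. Let $\theta,\tilde\theta\le\Theta$ be two solutions. Let $X,\tilde X$ be their characteristics starting from $y>0$, set equal to $0$ after reaching $0$. Then
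$$N=\int\mathbf 1_{X>0}\,c_0\,dy,\qquad R=\int X^{1/3}c_0\,dy,$$
and likewise for $\tilde N,\tilde R$.

Choose a $C^1$ function $p$ with $\frac12\le p\le2$, $p(0)=1$, $p'(0)=3\Theta$, and $p=\frac12$ on $[1/(8\Theta),\infty)$. Put
$$w(x)=p(x^{1/3}),\qquad g(x,t)=1+w(x)(\tilde\theta x^{1/3}-1).$$
Then $g(0,t)=0$, so $\frac d{dt}\int_0^{\tilde X}w=g(\tilde X,t)-\mathbf 1_{\tilde X>0}$ almost everywhere. The same identity holds for $X$, with the extra term $(\theta-\tilde\theta)w(X)X^{1/3}$. Moreover,
$$\partial_x(g+\Theta x^{1/3})=\tfrac13x^{-2/3}\big[\tilde\theta p+(\tilde\theta x^{1/3}-1)p'+\Theta\big]\le Cw,$$
because the bracket is bounded and is negative near $x=0$. Hence $\Delta=\big|\int_X^{\tilde X}w\big|$ satisfies, almost everywhere,
$$\dot\Delta\le C\Delta-|\mathbf 1_{\tilde X>0}-\mathbf 1_{X>0}|-\Theta|\tilde X^{1/3}-X^{1/3}|+|\theta-\tilde\theta|\,w(X)X^{1/3}.$$

Integrate against $c_0(y)\,dy$. The last term is absorbed by the two negative terms, since
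$$\int w(X)X^{1/3}c_0\,dy\le\frac R2+\frac N{4\Theta}\le R,\qquad R\,|\theta-\tilde\theta|\le|N-\tilde N|+\Theta|R-\tilde R| .$$
The integral $\int\Delta\,c_0\,dy$ is bounded on $[0,T]$, because $X,\tilde X\le C(1+y)$. It vanishes at $t=0$, so it vanishes identically by Gronwall's lemma. The two solutions therefore coincide. ∎
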